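\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Li}{\Lambda_{\infty}}
\newcommand{\Ddif}{\mathbf{D}_{\mathrm{dif}}}
\newcommand{\Dm}[1]{\mathbf{D}_{\mathrm{dif},#1}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Nrig}{\mathbf{N}_{\mathrm{rig}}}
\newcommand{\HIw}{\mathbf{H}_{\mathrm{Iw}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\chr}{\mathrm{char}}

\title[The big exponential map of de Rham $(\varphi,\Gamma)$-modules]
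{A short proof of the interpolation formulae for the big exponential map
of de Rham $(\varphi,\Gamma)$-modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Nakamura's theorem that the big exponential map of a
de Rham $(\varphi,\Gamma)$-module $D$ interpolates the exponential and the dual exponential
maps of the cyclotomic twists of $D$. We first prove three identities for a trace map on
$D[1/t]^{\psi=1}$, using the invariance of the trace and the congruence
$\log\gamma\equiv\gamma-1 \bmod (\gamma-1)^2$. We then read off both interpolation formulae
from these identities. Finally, we prove the determinant formula $\delta(D)$ without the
$p$-adic local monodromy theorem.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

\subsection{Introduction}
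Let $K$ be a finite extension of $\Qp$, let $K_n=K(\mu_{p^n})$, and let $\Gamma_K$ be the
Galois group of $K_\infty=\bigcup_nK_n$ over $K$. For a crystalline representation over an
unramified $K$, Perrin-Riou (\cite{Per94}) interpolated Bloch-Kato's exponential maps
(\cite{BK90}) along the cyclotomic tower. Berger (\cite{Ber03}) described her map as a
differential operator on $(\varphi,\Gamma)$-modules, and Nakamura (\cite{Na14}) extended this
description to every de Rham $(\varphi,\Gamma_K)$-module over the Robba ring, for every $K$.

We give here a simpler proof of Nakamura's interpolation theorem, and of his formula for the
determinant. We keep his definitions and normalizations, but none of his results is used in
the proofs.

\subsection{Perrin-Riou's big exponential map}
Let $D$ be a de Rham $(\varphi,\Gamma_K)$-module and $\Nrig(D)\subseteq D[1/t]$ its $p$-adic
differential equation. Let $\Li$ be the distribution algebra of $\Gamma_K$, and put
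$\nabla=\log(\gamma)/\log\chi(\gamma)\in\Li$ and $\nabla_i=\nabla-i$. The analytic Iwasawa
cohomology $\HIw^1(K,D)$ is identified with $D^{\psi=1}$, and likewise for $\Nrig(D)$. It has
a projection $\pr_{L,D(k)}$ to $\mathrm{H}^1(L,D(k))$ for each $k\in\mathbb{Z}$ and each
$L=K,K_n$. The statement also involves the operator
$\widetilde{\partial}=\nabla\otimes e_{-1}:\Nrig(D)\rightarrow\Nrig(D(-1))$, a trace map $T_L$
with values in $\DdR^L(D)$, and the constant
\[
c_L=\frac{|\Gamma_{L,\mathrm{tor}}|}{p^{m(L)}},\qquad
m(L)=\min\{v_p(\log\chi(g))\mid g\in\Gamma_L\}.
\]
All of these are recalled in the text.

\begin{thm}[Theorem 3.10 of \cite{Na14}]\label{main}
Suppose that $h\geqq1$ and $\Fil^{-h}\DdR^K(D)=\DdR^K(D)$. Then
$\nabla_{h-1}\cdots\nabla_0$ induces a functorial $\Li$-linear map
\[
\Exp_{D,h}:\Nrig(D)^{\psi=1}\rightarrow\HIw^1(K,D).
\]
Let $x\in\Nrig(D)^{\psi=1}$, $k\in\mathbb{Z}$, and $L=K$ or $K_n$. For $k\leqq0$, put
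$x_k=\widetilde{\partial}^{-k}(x)$. For $k\geqq1$, assume given
$x_k\in\Nrig(D(k))^{\psi=1}$ with $\widetilde{\partial}^{k}(x_k)=x$.
\begin{itemize}
\item[(1)] If $h+k\geqq1$, then
\[
\pr_{L,D(k)}(\Exp_{D,h}(x))=(-1)^{h+k-1}(h+k-1)!\,c_L\,\exp_{L,D(k)}(T_L(x_k)).
\]
\item[(2)] If $h+k\leqq0$, then
\[
\exp^*_{L,D^{\vee}(1-k)}\bigl(\pr_{L,D(k)}(\Exp_{D,h}(x))\bigr)=\frac{c_L}{(-h-k)!}\,T_L(x_k).
\]
\end{itemize}
\end{thm}

Our method is to forget $h$, $k$ and $\Nrig(D)$, and to define $T_L$ on all of
$D[1/t]^{\psi=1}$. Write $\pr_L$ for the projection $D^{\psi=1}\rightarrow\mathrm{H}^1(L,D)$.

\begin{prop}\label{key}
Let $D$ be de Rham and let $z\in D[1/t]^{\psi=1}$.
\begin{itemize}
\item[(a)] $T_L(\nabla z)=0$.
\item[(b)] If $z\in D$, then $\exp^*_{L,D^\vee(1)}(\pr_L(z))=c_L\,T_L(z)$.
\item[(c)] If $\nabla z\in D$, then $\pr_L(\nabla z)=c_L\exp_{L,D}(T_L(z))$.
\end{itemize}
\end{prop}

The two parts of the theorem are (c) and (b) for $D(k)$, and the factorials come from (a).
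To prove (c), we divide $\nabla z$ by $\gamma-1$. The quotient is invariant modulo $D$, so
each of its polar parts is equal to its own trace and does not have to be computed. The
proposition and the theorem are both proved in \S\ref{interpolation}. The preceding
subsections set up the objects in the statement and prove the elementary Lemma \ref{trace}.

\begin{rem}
The operator $\nabla/(\gamma-1)$ is due to Berger (\cite{Ber02}, \cite{Ber03}). Part (b) is
the reciprocity formula of Cherbonnier-Colmez (Theorem IV.2.1 of \cite{CC99}; see also Theorem
II.6 of \cite{Ber03}), and its proof is essentially theirs. Part (c) is modelled on Theorem
II.3 of \cite{Ber03}.

The proof in \cite{Na14} follows Berger's, and a variant using $B$-pairs is given by Riedel
(\cite{Ri16}). Nakamura reduces each formula to a large field $K_n$ by corestriction, and to a
special value of $k$ or $h$. For (1), he computes a Taylor expansion at level $n$, and carries
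the result to the higher levels by inverting $\gamma-1$ on $\Nrig(D)^{\psi=0}$. For (2), he
makes a second Taylor computation. None of these steps occurs below. The invertibility of
$\gamma-1$ on the kernel of $\psi$ remains only in the definition of $\pr_L$, through the
comparison of the $\varphi$- and $\psi$-complexes.
\end{rem}

\begin{rem}
The closest earlier argument is that of Ishida-Nakamura (\S2.2 of \cite{IN24}, Theorem 2.2.5
in the arXiv version). For $K=\Qp$, they compare the maps $\exp$ and $\exp^*$ of two modules
$D,D'$ with $D[1/t]=D'[1/t]$ which are linked by a distribution $\lambda$. They also divide by
$\gamma-1$, and their argument already avoids the kernel of $\psi$. Combined with (b), it gives
another route to the interpolation formulae over $\Qp$.

That route is local. One constructs an action of $\Li$ on the modules $\Dm{m}^+$, checks its
compatibility with the localization maps, and requires that $\lambda$ send $\Dm{m}^+(D)$ into
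$\Dm{m}^+(D')$. The polar parts are then found by applying $\lambda/(\gamma-1)$ to a coboundary
relation furnished by $\exp^*$. Our proof of Proposition \ref{key} does without all of this.
It concerns one element of one module, it never applies a distribution to an element of
$\Ddif$, and it proves (c) without $\exp^*$. It treats every $K$ and $L$ at once.
\end{rem}

\subsection{The determinant of the big exponential map}
We also reprove the following generalization of Perrin-Riou's $\delta(V)$.

\begin{thm}[$\delta(D)$, Theorem 3.14 of \cite{Na14}]\label{delta}
Let $D$ and $h$ be as in Theorem \ref{main}, and let $h_1,\dots,h_d$ be the Hodge-Tate weights
of $D$, counted with multiplicity. Then, as fractional ideals of $\Li$,
\[
{\det}_{\Li}(\Exp_{D,h})=
\Bigl(\prod_{i=1}^d\prod_{j=h_i}^{h-1}\nabla_j\Bigr)^{[K:\Qp]}\cdot
\frac{\chr_{\Li}\HIw^2(K,D)}{\chr_{\Li}\HIw^2(K,\Nrig(D))}.
\]
\end{thm}

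\begin{rem}
Like Nakamura, we factor the map through $t^h\Nrig(D)$ and describe
$(D/t^h\Nrig(D))^{\psi=1}$ by trace-compatible sequences. He proves that
$\Nrig(D)\rightarrow t^h\Nrig(D)$ has trivial determinant by Crew's finiteness theorem
(\cite{Cr98}) together with the $p$-adic local monodromy theorem, and deduces the
characteristic ideal of the module of sequences from this. We argue in the opposite direction.
The normal basis theorem gives the characteristic ideal, and the triviality of the determinant
follows by comparing ranks. Neither of the two deep theorems is needed. Cohomology computations
for $t$-torsion modules of this kind go back to Liu (\cite{Li08}) and Pottharst (\cite{Po12}).
\end{rem}

\subsection*{Notation.}
The prime $p$ is arbitrary. We denote by $\chi$ the cyclotomic character, and by $e_k$ the
basis of $\Qp(k)$ given by a fixed compatible system of $p$-power roots of unity. The
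Hodge-Tate weight of $\Qp(1)$ is $1$.

The letter $L$ stands for $K$ or one of the $K_n$, and $\Gamma_L=\mathrm{Gal}(K_\infty/L)$.
Let $\Delta_L$ be the $p$-torsion subgroup of $\Gamma_L$, which is trivial for odd $p$, and put
$p_L=|\Delta_L|^{-1}\sum_{\sigma\in\Delta_L}\sigma$. Choose $\gamma_K\in\Gamma_K$ generating
$\Gamma_K/\Delta_K$ topologically. Put $r_L=[\Gamma_K:\Gamma_L\Delta_K]$ and choose
$\gamma_L\in\Gamma_L\cap\gamma_K^{r_L}\Delta_K$. It generates $\Gamma_L/\Delta_L$
topologically. With $\ell_L=\log\chi(\gamma_L)\neq0$, we have
\begin{equation}\label{constants}
\ell_L=r_L\ell_K,\qquad [L:K]=r_L[\Delta_K:\Delta_L],\qquad c_K=[L:K]\,c_L.
\end{equation}
The last equality holds because $\log\chi$ maps $\Gamma_L$ onto $p^{m(L)}\mathbb{Z}_p$ with
kernel $\Gamma_{L,\mathrm{tor}}$. When $L$ is fixed, we write $\gamma$, $\Delta$, $\ell$ for
$\gamma_L$, $\Delta_L$, $\ell_L$.

\section{Bloch-Kato's exponential map for $(\varphi,\Gamma)$-modules}
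This section is preparatory. In \S\ref{robba} and \S\ref{cohomology}, we recall the
localization maps and the cohomology of a $(\varphi,\Gamma)$-module. In \S\ref{normalized}, we
study the normalized trace. In \S\ref{exponentials}, we define the exponential and the dual
exponential maps.

\subsection{$(\varphi,\Gamma)$-modules over the Robba ring}\label{robba}
Let $\R=\mathbf{B}^\dagger_{\mathrm{rig},K}$ be the Robba ring of $K$, with its operators
$\varphi$, $\psi$, its action of $\Gamma_K$, and its element $t=\log(1+T)$. It is the
increasing union of the Fr\'echet algebras
$\R^{(n)}=\mathbf{B}^{\dagger,p^{n-1}(p-1)}_{\mathrm{rig},K}$. We use the following standard
facts (\cite{CC99}, \S2 and \S4 of \cite{Ber02}, \cite{La62}). For $n\gg0$, there are
continuous $\Gamma_K$-equivariant ring homomorphisms $\iota_n:\R^{(n)}\rightarrow K_n[[t]]$
with $\iota_n(t)=p^{-n}t$ and
\begin{equation}\label{iota}
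\iota_{n+1}\circ\varphi=\iota_n,\qquad
\iota_n\circ\psi=\tfrac1p\Tr_{K_{n+1}/K_n}\circ\iota_{n+1}.
\end{equation}
Their reductions modulo $t$ give an isomorphism
\begin{equation}\label{lazard}
\R^{(n)}/t\R^{(n)}\isom\prod_{m\geqq n}K_m.
\end{equation}

A $(\varphi,\Gamma_K)$-module is a free $\R$-module $D$ of finite rank $d$ with commuting
semilinear continuous actions of $\varphi$ and $\Gamma_K$, such that $\varphi$ sends a basis to
a basis. The operator $\psi$ on $D[1/t]$ is given by $\psi(f\varphi(x))=\psi(f)x$. By
Th\'eor\`eme I.3.3 of \cite{Ber08}, $D$ is the union of canonical $\Gamma_K$-stable free
$\R^{(n)}$-submodules $D^{(n)}$ ($n\gg0$), and both the inclusion and $\varphi$ send a basis of
$D^{(n)}$ to a basis of $D^{(n+1)}$. Put
\[
\Dm{n}^+(D)=K_n[[t]]\otimes_{\iota_n,\R^{(n)}}D^{(n)},\qquad \Dm{n}(D)=\Dm{n}^+(D)[1/t],
\]
and $\iota_n(x)=1\otimes x$ for $x\in D^{(n)}[1/t]$. The maps
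$f\otimes x\mapsto f\otimes\varphi(x)$ identify $\Dm{n+1}^+(D)$ with
$K_{n+1}[[t]]\otimes_{K_n[[t]]}\Dm{n}^+(D)$. We write $\Ddif^+(D)$ and $\Ddif(D)$ for the
unions over $n$, so that $\Ddif^+(D)\cap\Dm{n}(D)=\Dm{n}^+(D)$. The formulae \eqref{iota} extend
to $D[1/t]$, with the trace acting on the coefficients; for the second one, it suffices to
consider elements $f\varphi(x)$.

By a \emph{germ} we mean a sequence indexed by the large integers, two sequences being
identified if they eventually agree.

\begin{lemma}\label{polar}
The map $x\mapsto(\iota_m(x))_m$ identifies $D[1/t]/D$ with the space of those germs
$(u_m)_m$, $u_m\in\Dm{m}(D)/\Dm{m}^+(D)$, which are killed by a power of $t$. In particular,
$x\in D[1/t]$ lies in $D$ if and only if $\iota_m(x)\in\Ddif^+(D)$ for all $m\gg0$.
\end{lemma}
\begin{proof}
Choose a basis of $D^{(n)}$ and filter both sides of
\[
t^{-j}D^{(n)}/D^{(n)}\rightarrow\prod_{m\geqq n}t^{-j}\Dm{m}^+(D)/\Dm{m}^+(D)
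\]
by the powers of $t$. The map is bijective on the graded pieces by \eqref{lazard}, hence
bijective. Now pass to the limit over $n$ and $j$.
\end{proof}

Put $\DdR^L(D)=\Ddif(D)^{\Gamma_L}$ and $\Fil^i=\DdR^K(D)\cap t^i\Ddif^+(D)$. From now on $D$
is de Rham, that is, $\dim_K\DdR^K(D)=d$. Then $\DdR^L(D)=L\otimes_K\DdR^K(D)$ and, for
$m\gg0$,
\begin{equation}\label{graded}
\Dm{m}(D)=K_m((t))\otimes_K\DdR^K(D),\qquad
\Dm{m}^+(D)=\prod_{j}t^jK_m\otimes_K\Fil^{-j}.
\end{equation}
For the second equality, note that $\Gamma_{K_m}$ acts on the terms of degree $j$ through the
distinct characters $\chi^j$. Hence the stable lattice $\Dm{m}^+(D)$ is the product of its
homogeneous parts, and each of these descends from $K_m$ to $K$ by Galois descent.

\subsection{cohomologies of $(\varphi,\Gamma)$-modules}\label{cohomology}
For $f=\varphi$ or $\psi$, consider the complex in degrees $0,1,2$
\[
C^\bullet_{f,\gamma}(D):\quad
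D^\Delta\xrightarrow{x\mapsto((\gamma-1)x,\,(f-1)x)}D^\Delta\oplus D^\Delta
\xrightarrow{(a,b)\mapsto(f-1)a-(\gamma-1)b}D^\Delta.
\]
By definition, $\mathrm{H}^q(L,D)$ is the cohomology of $C^\bullet_{\varphi,\gamma}(D)$. The
maps $\mathrm{id}$, $\mathrm{id}\oplus(-\psi)$, $-\psi$ form a quasi-isomorphism
$C^\bullet_{\varphi,\gamma}(D)\rightarrow C^\bullet_{\psi,\gamma}(D)$ (\S2.3 of \cite{KPX14}).
We denote classes in $\mathrm{H}^1(L,D)$ by $[a,b]$ or $[a,b]_\psi$, according to the complex
used. Thus
\begin{equation}\label{phipsi}
[a,b]=[a,-\psi(b)]_\psi.
\end{equation}

\subsection{normalized trace}\label{normalized}
Define $\tau_L:\Ddif(D)\rightarrow\DdR^L(D)$ by
\[
\tau_L\Bigl(\sum_ja_jt^j\otimes v\Bigr)=\frac{1}{[K_m:L]}\Tr_{K_m/L}(a_0)\otimes v
\qquad(a_j\in K_m,\ v\in\DdR^K(D),\ m\gg0).
\]
This map does not depend on $m$. It is $\Gamma_L$-invariant, and it is the identity on
$\DdR^L(D)$.

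\begin{lemma}\label{trace}
Let $u\in\Ddif(D)^\Delta$.
\begin{itemize}
\item[(1)] $u-\tau_L(u)\in(\gamma-1)\Ddif(D)^\Delta$.
\item[(2)] If $(\gamma-1)u\in\Ddif^+(D)$, then $u-\tau_L(u)\in\Ddif^+(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{graded}, we may argue in each degree $j$ separately. Let $V$ be a finite dimensional
$K$-vector space with trivial action. The kernel of $\gamma-1$ on $(t^jK_m\otimes_KV)^\Delta$
is $L\otimes_KV$ if $j=0$. It is zero if $j\neq0$, since a power $\gamma^r$ ($r\geqq1$) fixing
$K_m$ acts by $\chi(\gamma)^{rj}\neq1$. Taking $V=\DdR^K(D)/\Fil^{-j}$ gives (2). Taking
$V=\DdR^K(D)$ and counting dimensions shows that the image of $\gamma-1$ is the kernel of
$\tau_L$ in each degree, which gives (1).
\end{proof}

\subsection{exponential and dual exponential maps}\label{exponentials}
Let $\alpha\in\DdR^L(D)$. We call $w\in D[1/t]^\Delta$ a \emph{lift} of $\alpha$ if
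$\iota_m(w)-\alpha\in\Ddif^+(D)$ for all $m\gg0$. By Lemma \ref{polar} and averaging over
$\Delta$, a lift exists and is unique modulo $D^\Delta$. By the same lemma and \eqref{iota},
$(\gamma-1)w$ and $(\varphi-1)w$ lie in $D$.

\begin{defn}\label{defexp}
For a lift $w$ of $\alpha$, put
\[
\exp_{L,D}(\alpha)=[(\gamma-1)w,(\varphi-1)w]\in\mathrm{H}^1(L,D).
\]
For $[a,b]\in\mathrm{H}^1(L,D)$ and $m\gg0$, put
\[
\exp^*_{L,D^\vee(1)}([a,b])=\ell^{-1}\tau_L(\iota_m(a))\in\DdR^L(D).
\]
\end{defn}

The last expression vanishes on coboundaries. It is independent of $m$, because
$\iota_m(a)-\iota_{m+1}(a)=(\gamma-1)\iota_{m+1}(b)$.

These are the maps of \S2.3 and \S2.4 of \cite{Na14}. Indeed, $\exp_{L,D}$ is defined there as
the connecting homomorphism for the surjection $(w,(u_m)_m)\mapsto(\iota_m(w)-u_m)_m$, where
$w\in D[1/t]$ and $u_m\in\Dm{m}^+(D)$, whose kernel is $D$. The constant sequence $\alpha$ has
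the preimage $(w,(\iota_m(w)-\alpha)_m)$, and the coboundary of this preimage is the cocycle
above. The dual exponential of $[a,b]$ is defined there as the element $\alpha\in\DdR^L(D)$
with $\iota_m(a)-\ell\alpha\in(\gamma-1)\Ddif(D)^\Delta$. Such an $\alpha$ exists by Lemma
\ref{trace}~(1), and applying $\tau_L$ shows that it is given by our formula.

\section{Perrin-Riou's big exponential map for de Rham $(\varphi,\Gamma)$-modules}
In \S\ref{iwasawa}, we recall the analytic Iwasawa cohomology and make its projections
explicit. In \S\ref{construction}, we define $\Exp_{D,h}$ and $T_L$. We prove the
interpolation formulae in \S\ref{interpolation} and the determinant formula in
\S\ref{determinant}.

\subsection{analytic Iwasawa cohomology}\label{iwasawa}
The ring $\Li=\varprojlim_n\Lambda_n$ consists of the rigid analytic functions on the space of
characters of $\Gamma_K$. This space is a finite union of open unit discs, exhausted by the
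affinoids $\mathrm{Spm}(\Lambda_n)$. The action of the dense subring $\Qp[\Gamma_K]$ on
$D^{(n)}$ extends by continuity to $\Li$ (\S2.2 of \cite{KPX14}). Applying this to each
$t^{-j}D$, we get an action of $\Li$ on $D[1/t]$ which commutes with $\varphi$, $\psi$ and
morphisms. The element $\nabla$ acts as a derivation (\S4.1 of \cite{Ber02}), with $\nabla t=t$
and $\nabla e_k=ke_k$. For integers $a\leqq b$, put
\[
\nabla_{[a,b)}=\nabla_a\nabla_{a+1}\cdots\nabla_{b-1},\qquad\nabla_{[a,a)}=1.
\]
Then
\begin{equation}\label{twist}
(\nabla_{[a,b)}x)\otimes e_k=\nabla_{[a+k,b+k)}(x\otimes e_k).
\end{equation}

Let $g\in\Gamma_K$ act on $D\widehat{\otimes}\Lambda_n$ by
$g(x\otimes\lambda)=gx\otimes g^{-1}\lambda$, and put
$\HIw^q(K,D)=\varprojlim_n\mathrm{H}^q(K,D\widehat{\otimes}\Lambda_n)$. The following theorem is
due to Pottharst (\cite{Po12}); see \S4.3 and \S4.4 of \cite{KPX14} for a published account.
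The constant in (1) is the normalization of \cite{Na14}. Part (2) is used only in
\S\ref{determinant}.

\begin{thm}\label{pottharst}
\begin{itemize}
\item[(1)] The map $y\mapsto[c_K\ell_K\,p_K(y\otimes1),0]_\psi$ is a functorial
$\Li$-isomorphism $\iota_D:D^{\psi=1}\isom\HIw^1(K,D)$. Moreover,
$D/(\psi-1)D\isom\HIw^2(K,D)$.
\item[(2)] $\HIw^2(K,D)$ and the torsion submodule of $\HIw^1(K,D)$ are finite dimensional
over $\Qp$. Modulo torsion, $\HIw^1(K,D)$ is free of rank $d[K:\Qp]$ over $\Li$.
\end{itemize}
\end{thm}

The projection $\pr_{L,D(k)}$ is induced by the specialization to
$D(k)\otimes\Qp[\Gamma_K/\Gamma_L]$ which sends $y\otimes1$ to $(y\otimes e_k)\otimes1$,
followed by Shapiro's isomorphism. For $y\in D^{\psi=1}$, put
\begin{equation}\label{pr}
\pr_L(y)=c_L\,[\ell_L\,p_Ly,0]_\psi\in\mathrm{H}^1(L,D).
\end{equation}

\begin{lemma}\label{shapiro}
We have $\pr_{L,D(k)}(\iota_D(y))=\pr_L(y\otimes e_k)$.
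\end{lemma}
\begin{proof}
Put $y'=y\otimes e_k$. Shapiro's isomorphism restricts to $\Gamma_L$ and then takes the
coefficient of the trivial coset. Restriction turns the first component
$c_K\ell_K\,p_K(y'\otimes1)$ of our cocycle into
\[
\frac{c_K\ell_K}{|\Delta_K|}\sum_{0\leqq i<r_L}\ \sum_{\sigma\in\Delta_K}
\gamma_K^i\sigma y'\otimes(\gamma_K^i\sigma)^{-1}.
\]
Only the terms with $i=0$ and $\sigma\in\Delta_L$ belong to the trivial coset. They give
$c_K\ell_K[\Delta_K:\Delta_L]^{-1}p_Ly'$, which equals $c_L\ell_L\,p_Ly'$ by
\eqref{constants}.
\end{proof}

\subsection{construction of $\Exp_{D,h}$}\label{construction}
We recall Berger's $p$-adic differential equation (Th\'eor\`eme 5.10 of \cite{Ber02},
Th\'eor\`eme III.2.3 of \cite{Ber08}).

\begin{thm}\label{berger}
The set $N=\Nrig(D)$ of all $x\in D[1/t]$ such that
$\iota_m(x)\in K_m[[t]]\otimes_K\DdR^K(D)$ for $m\gg0$ is a $(\varphi,\Gamma_K)$-module. It
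satisfies $N[1/t]=D[1/t]$, $\Dm{m}^+(N)=K_m[[t]]\otimes_K\DdR^K(D)$ for $m\gg0$, and
$\nabla N\subseteq tN$.
\end{thm}

Since $\Nrig(D(k))=t^{-k}N\otimes e_k$, the formula
$\widetilde{\partial}(x)=(\nabla x)\otimes e_{-1}$ defines a map $N\rightarrow\Nrig(D(-1))$
which commutes with $\psi$. By \eqref{twist} and induction,
\begin{equation}\label{partial}
\widetilde{\partial}^{\,j}(x)=(\nabla_{[0,j)}x)\otimes e_{-j}\qquad(j\geqq0).
\end{equation}

Let $h$ be as in Theorem \ref{main}. From $\nabla_i(t^ix)=t^i\nabla x$ we get
$\nabla_{[0,h)}N\subseteq t^hN$. Also $t^hN\subseteq D$, by \eqref{graded} and Lemma
\ref{polar}. We may therefore define
\[
\Exp_{D,h}(x)=\iota_D(\nabla_{[0,h)}x)\qquad(x\in N^{\psi=1}).
\]
This map is $\Li$-linear because $\Li$ is commutative. It is functorial because $\Nrig$,
$\nabla$ and $\iota_D$ are.

Finally, for $z\in D[1/t]^{\psi=1}$, put
\[
T_L(z)=\tau_L(\iota_m(z))\in\DdR^L(D)\qquad(m\gg0).
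\]
By \eqref{iota}, this does not depend on $m$, since $[K_{m+1}:K_m]=p$ for $m\gg0$. On
$N^{\psi=1}$, it is the map $T_L$ of \S3.3 of \cite{Na14}.

\subsection{interpolation formulae}\label{interpolation}
There is an element $\theta\in\Li$ such that
\begin{equation}\label{theta}
(\gamma-1)\theta=\ell\,\nabla,\qquad\theta\in1+(\gamma-1)\Li.
\end{equation}
Indeed, for $s=2(p-1)$ we have $\chi(\gamma^s)\in1+2p\mathbb{Z}_p$ and
$s\ell\,\nabla=\log(\gamma^s)$, so we can take
\[
\theta=\frac{1+\gamma+\cdots+\gamma^{s-1}}{s}\sum_{n\geqq0}\frac{(1-\gamma^s)^n}{n+1}.
\]

\begin{proof}[Proof of Proposition \ref{key}]
The map $T_L$ is $\Gamma_L$-invariant on the $\Li$-module $D[1/t]^{\psi=1}$. So
\eqref{theta} gives $T_L(\nabla z)=0$, which is (a), and also $T_L(p_L\theta z)=T_L(z)$.

For (b), write $\pr_L(z)=[a,b]$. By \eqref{phipsi} and \eqref{pr}, $a$ is congruent to
$c_L\ell\,p_Lz$ modulo $(\gamma-1)D$. Hence $\ell^{-1}\tau_L(\iota_m(a))=c_LT_L(z)$.

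For (c), put $w=p_L\theta z\in D[1/t]^{\psi=1}$. Then $(\gamma-1)w=\ell\,p_L\nabla z$ lies in
$D$. Lemma \ref{trace}~(2), applied to $\iota_m(w)$ for each $m\gg0$, shows that $w$ is a lift
of $T_L(w)=T_L(z)$. By Definition \ref{defexp} and \eqref{phipsi},
\[
\exp_{L,D}(T_L(z))=[(\gamma-1)w,(\psi-1)w]_\psi=[\ell\,p_L\nabla z,0]_\psi
=c_L^{-1}\pr_L(\nabla z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{key} to $D(k)$. By (a), we have $T_L\circ\nabla_i=-i\,T_L$. Put
$u=x\otimes e_k$ and
\[
y=(\nabla_{[0,h)}x)\otimes e_k=\nabla_{[k,h+k)}u\in D(k)^{\psi=1}.
\]
Then $\pr_{L,D(k)}(\Exp_{D,h}(x))=\pr_L(y)$ by Lemma \ref{shapiro}. By \eqref{partial} and
\eqref{twist}, we have $u=\nabla_{[0,k)}x_k$ if $k\geqq1$, and $x_k=\nabla_{[k,0)}u$ if
$k\leqq0$.

If $h+k\geqq1$, then in either case $y=\nabla_{[0,h+k)}x_k=\nabla z$ with
$z=\nabla_{[1,h+k)}x_k$. Since $T_L(z)=(-1)^{h+k-1}(h+k-1)!\,T_L(x_k)$, formula (1) is (c).

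If $h+k\leqq0$, then $x_k=\nabla_{[h+k,0)}y$. Since $T_L(x_k)=(-h-k)!\,T_L(y)$, formula (2) is
(b).
\end{proof}

\subsection{determinant of $\Exp_{D,h}$}\label{determinant}
Co-admissible $\Li$-modules, that is, global sections of coherent sheaves on the space of
characters, form an abelian category (\S3 of \cite{ST03}). For a torsion co-admissible module
$M$, the ideal $\chr_{\Li}M$ is the principal ideal whose order at each closed point is the
length of the stalk of $M$. It exists by \cite{La62}, and it is multiplicative in exact
sequences. For a map $f$ of co-admissible modules with torsion kernel and cokernel, put
\[
{\det}_{\Li}(f)=\chr_{\Li}(\mathrm{Coker}f)\cdot\chr_{\Li}(\mathrm{Ker}f)^{-1}.
\]
This is multiplicative under composition. By the snake lemma, it is the determinant of $f$
modulo torsion, multiplied by the characteristic ideal of the torsion of the target and divided
by that of the source. So it agrees with the definition in \S3.4 of \cite{Na14}.

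Let $f:E\rightarrow E'$ be a $\Li$-linear map between $(\varphi,\Gamma_K)$-modules which
commutes with $\psi$. If $E^{\psi=1}\rightarrow E'^{\,\psi=1}$ has torsion kernel and cokernel,
put
\[
\delta(f)={\det}_{\Li}(E^{\psi=1}\rightarrow E'^{\,\psi=1})\cdot
\frac{\chr_{\Li}\HIw^2(K,E)}{\chr_{\Li}\HIw^2(K,E')}.
\]
This is again multiplicative under composition.

\begin{lemma}\label{inclusion}
For the inclusion $i_D:t^h\Nrig(D)\hookrightarrow D$, the ideal $\delta(i_D)$ is defined and is
generated by $\prod_{i=1}^d\nabla_{[h_i,h)}^{[K:\Qp]}$.
\end{lemma}
\begin{proof}
Put $N=\Nrig(D)$ and $Q=D/t^hN$. Apply Lemma \ref{polar} to $t^hN$ and to $D$, and use
\eqref{graded} with a basis of $\DdR^K(D)$ adapted to the filtration. This identifies $Q$ with
the space of germs $(u_m)_m$ with
\[
u_m\in\bigoplus_{i=1}^d\ \bigoplus_{h_i\leqq j<h}t^jK_m.
\]
The identification is $\Li$-linear, since the $\iota_m$ are continuous and equivariant. By
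\eqref{iota}, $\psi$ acts by $(u_m)_m\mapsto(\frac1p\Tr_{K_{m+1}/K_m}u_{m+1})_m$. The traces are
surjective, so the equation $(\psi-1)u=v$ can be solved recursively for every $v\in Q$. The
snake lemma and Theorem \ref{pottharst} give an exact sequence
\[
0\rightarrow(t^hN)^{\psi=1}\rightarrow D^{\psi=1}\rightarrow Q^{\psi=1}
\rightarrow\HIw^2(K,t^hN)\rightarrow\HIw^2(K,D)\rightarrow0.
\]
Here $Q^{\psi=1}=\bigoplus_i\bigoplus_{h_i\leqq j<h}Y_j$, where $Y_j=\varprojlim_mt^jK_m$ is
the limit under the normalized traces. It remains to show that $Y_j$ is torsion and
co-admissible, with characteristic ideal $(\nabla_j^{[K:\Qp]})$.

By the normal basis theorem, $K_m$ contains each irreducible $\Qp$-representation of the
abelian group $\mathrm{Gal}(K_m/K)$ with multiplicity $[K:\Qp]$. The normalized trace
$K_{m+1}\rightarrow K_m$ is the projection which kills the new isotypic components. Therefore
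\[
Y_j\simeq\prod_\rho(\rho\otimes\chi^j)^{\oplus[K:\Qp]},
\]
where $\rho$ runs over the irreducible $\Qp$-representations of $\Gamma_K$ with finite image.
On the other hand, $\nabla_j$ vanishes at a character $\eta$ if and only if $\eta\chi^{-j}$ has
finite order. These zeros are simple, as are those of $\log(1+X)$. Thus the $\rho\otimes\chi^j$
are precisely the residue fields at the zeros of $\nabla_j$, each occurring once, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
Put $N=\Nrig(D)$, and let $P:N\rightarrow t^hN$ be the map given by $\nabla_{[0,h)}$. The
composite $i_N\circ P$ is multiplication on $N$ by the non-zero-divisor $\nabla_{[0,h)}$. By
Theorem \ref{pottharst}~(2),
\[
\delta(i_N\circ P)=\bigl(\nabla_{[0,h)}^{\,d[K:\Qp]}\bigr).
\]
The module $N$ is de Rham, its weights are all $0$, and $\Nrig(N)=N$. So Lemma \ref{inclusion},
applied to $N$, gives the same value for $\delta(i_N)$. Hence $\delta(P)$ is defined and is the
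unit ideal. It follows that $\delta(i_D\circ P)=\delta(i_D)$. Since $i_D\circ P$ induces
$\Exp_{D,h}$, Lemma \ref{inclusion} for $D$ gives the theorem.
\end{proof}

\section*{List of notation}
The symbols are listed by the place where they are defined.
\begin{itemize}
\item[\S1:] $K_n$, $K_\infty$, $c_L$, $m(L)$, $\nabla$, $\nabla_i$, $\chi$, $e_k$, $\Gamma_L$,
$\Delta_L$, $p_L$, $\gamma_L$, $r_L$, $\ell_L$.
\item[\S2.1:] $\R$, $\iota_n$, $D^{(n)}$, $\Dm{n}^{+}(D)$, $\Dm{n}(D)$, $\Ddif^{+}(D)$,
$\Ddif(D)$, $\DdR^L(D)$, $\Fil^i$.
\item[\S2.2:] $\mathrm{H}^q(L,D)$, $[a,b]$, $[a,b]_\psi$.
\item[\S2.3:] $\tau_L$.
\item[\S2.4:] $\exp_{L,D}$, $\exp^*_{L,D^\vee(1)}$.
\item[\S3.1:] $\Li$, $\nabla_{[a,b)}$, $\HIw^q(K,D)$, $\iota_D$, $\pr_{L,D(k)}$, $\pr_L$.
\item[\S3.2:] $\Nrig(D)$, $\widetilde{\partial}$, $\Exp_{D,h}$, $T_L$.
\item[\S3.3:] $\theta$.
\item[\S3.4:] $\chr_{\Li}$, $\det_{\Li}$, $\delta(f)$, $i_D$.
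\end{itemize}

\end{document}
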